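\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\noindent}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Frises of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all recursions $x_{n+d}x_n=P(x_{n+1},\dots,x_{n+d-1})$ which have the Laurent property, and more generally all periodic systems of such recursions. The polynomials are arbitrary: they need not be binomials, nor have positive coefficients. We prove that the terms satisfy linear recurrences, whose coefficients are combinations of geometric sequences, if and only if their degrees grow at most linearly. Thus the criterion ``linear growth implies linearizability'', known for birational maps of surfaces, holds for these recursions in every dimension. The coefficients may be taken constant if the polynomials have coefficients $\pm1$ at the vertices of their Newton polytopes, or if the terms have integer coefficients of at most exponential size. The main tools are the convexity of the tropical dynamics, which yields a region where the recursion is a contracting perturbation of a monomial one, and a determinant argument in the manner of Borel and Dwork.
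\end{abstract}

\section{Introduction}

Assem, Reutenauer and Smith \cite{ARS} attached to each Cartan matrix with an acyclic orientation a family of sequences, called its {\em frise}. These sequences are defined by a nonlinear recursion, and they asked when the sequences also satisfy a linear one. They proved that the Cartan matrix must then be of Dynkin or Euclidean type, and they proved the converse outside the exceptional Euclidean types. Keller and Scherotzke \cite{KS} later treated all affine quivers, by means of cluster categories.

Linear recurrences have since been found for many other recursions with the Laurent property. Examples are those of certain mutation-periodic quivers \cite{FM,FH}, certain $T$-systems \cite{Py,GP}, and several families which do not come from cluster algebras \cite{HW1,HW2}. Each of these proofs uses a structure particular to its family: a tiling, a category, a ring of invariants, or an explicit supply of first integrals. We look for a reason common to all of them.

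There is an obvious necessary condition: the degrees of the terms, as functions of the initial values, must grow at most linearly. Linear growth is commonly used as a test for linearizability, see \cite{RGLO}. In dimension two this is justified by a theorem of Diller and Favre \cite{DF}, according to which a birational map of linear growth preserves a pencil of rational curves. Whether the test is valid in higher dimension is recorded as an open question in \cite{NM}, Remark 1.

We show in Theorem 1 that it is valid, in every dimension, for all systems with the Laurent property in which a variable $x$ is periodically replaced by $P/x$. Here $P$ is an arbitrary Laurent polynomial in the other variables. The coefficients of the linear recurrences may involve geometric sequences $q^n$, and an example shows that this cannot be avoided. Theorem 2 tells when the coefficients are constant. In particular, if the terms have coefficients in $\mathbf N$, then they satisfy linear recurrences with constant coefficients exactly when all positive solutions grow at most exponentially. At the end of the article we obtain closed formulas for the terms and at least $d/2$ independent first integrals, $d$ being the number of variables (Theorem 4).

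The proof has two parts. The first one concerns the piecewise linear map which governs the degrees. The Laurent property says that all its iterates have convex coordinates. From this, and from Brouwer's fixed point theorem, we deduce that there is a region in which the recursion is a monomial one, up to corrections which decrease geometrically (Theorem 3). In the second part we use this region to approximate the terms, to any exponential order, by solutions of linear recurrences. A determinant then has too high an order of vanishing for its degree, so it is zero.

Several of these ideas have a history. Computing the degrees of a Laurent recursion through its tropical version is standard, see for instance \cite{FH}. For cluster mutations, eventual linearity of the tropical dynamics is close to the sign stability of Ishibashi and Kano \cite{IK}. It is a hypothesis in their results, whereas here it has to be proved. The approximation is a form of Poincar\'e's linearization at an attracting point, and the determinant argument follows the rationality criterion of Borel and Dwork \cite{Dw}. We use no result from the theory of cluster algebras. We do not settle the question for birational maps outside the class described above.

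\section{An introductory example}

Let $a,b$ be any two numbers and consider the recursion
$$
x_{n+2}x_n=x_{n+1}^2+ax_{n+1}+b .
$$
For $a=0$, $b=1$ it defines the frise of the Kronecker quiver. For $a=b=1$ and $x_0=x_1=1$ it gives $1,1,3,13,61,291,\dots$. One checks that
$$
H=\frac{x_n^2+x_{n+1}^2+a(x_n+x_{n+1})+b}{x_nx_{n+1}}
$$
does not depend on $n$, and that $x_{n+2}=Hx_{n+1}-x_n-a$. Hence all terms are Laurent polynomials in $x_0,x_1$, their degrees grow linearly, and they satisfy a linear recurrence of order 3.

In general there is no $H$ at hand, so let us look at the example differently. Write
$$
x_{n+2}=\frac{x_{n+1}^2}{x_n}\left(1+\frac a{x_{n+1}}+\frac b{x_{n+1}^2}\right),
$$
and put $x_0=\xi_0\tau^{-1}$, $x_1=\xi_1\tau^{-2}$, where $\tau$ is a small parameter. Then $x_n$ has a pole of order $n+1$ at $\tau=0$, and the last factor is $1+O(\tau^{n})$. Without this factor, $x_n$ would be a geometric sequence. By correcting the error repeatedly, one approximates $x_n$ to any exponential order by finite sums of geometric sequences. On the other hand, $x_n$ is a Laurent polynomial in $\tau$ of degree $O(n)$. We shall see that these two facts force a linear recurrence.

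As a second example, take $x_{n+2}x_n=2x_{n+1}^2$. Then $x_n=2^{n(n-1)/2}x_1^nx_0^{1-n}$. The degrees grow linearly, but there is no linear recurrence with constant coefficients. One has only $x_{n+1}=2^n(x_1/x_0)x_n$.

\section{Frises associated to exchange systems}

Let $K$ be a field of characteristic 0 and $d\geq1$. An {\em exchange system} is a periodic sequence $(j_t,P_t)_{t\in\Z}$, where $j_t\in\{1,\dots,d\}$ and $P_t$ is a nonzero Laurent polynomial over $K$ in $d$ variables, which does not involve the variable of index $j_t$. By a {\em period} we mean any positive period of this sequence.

Let $x=(x_1,\dots,x_d)$ be indeterminates. We define the {\em clusters} $x(t)=(x_1(t),\dots,x_d(t))$, for $t\in\Z$, by $x(0)=x$ and
\begin{equation}\label{exchange}
x_{j_t}(t)\,x_{j_t}(t+1)=P_t(x(t)),\qquad x_i(t+1)=x_i(t)\quad(i\neq j_t).
\end{equation}
Each cluster freely generates the field $K(x)$. The family of the $x_i(t)$ is the {\em frise} of the system, and the $x_i(t)$ are its {\em terms}. We call it a {\em Laurent frise} if each term is a Laurent polynomial in each cluster.

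For a Cartan matrix $C$, exchange the variables cyclically, in an order compatible with an acyclic orientation, and use the polynomial $1+\prod_{i\neq j}x_i^{|C_{ij}|}$ for the index $j$. This gives the frises with variables of \cite{ARS}. A recursion
\begin{equation}\label{scalar}
x_{n+d}x_n=P(x_{n+1},\dots,x_{n+d-1})
\end{equation}
is an exchange system of period $d$, whose clusters consist of $d$ consecutive terms. Many Laurent frises of this form are given in \cite{FZ,ACH}. Others come from periodic sequences of mutations in the Laurent phenomenon algebras of \cite{LP}.

The {\em degree} of a Laurent polynomial in $x$ is the largest absolute value of an exponent occurring in it. A Laurent frise has {\em linear growth} if the degree of $x_i(t)$ is $O(|t|)$ when $t\to\pm\infty$. Bounded degrees are allowed.

\begin{theorem}
For a Laurent frise, the following conditions are equivalent:

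\n (i) it has linear growth;

\n (ii) there are a period $\ell$ and a finitely generated torsion-free subgroup $Q$ of $K^*$ such that each sequence $y(n)=x_i(t+n\ell)$ satisfies a relation
\begin{equation}\label{rec}
\sum_{j=0}^{J}\Big(\sum_{q\in Q}c_{q,j}\,q^n\Big)\,y(n+j)=0\qquad(n\in\Z),
\end{equation}
where the $c_{q,j}\in K(x)$ are almost all zero, but not all zero.
\end{theorem}

We prove Theorem 1 in Section 6.

Given a period $\ell$, let $\varphi$ be the $K$-automorphism of $K(x)$ which sends $x_i$ to $x_i(\ell)$. Then $\varphi(x_i(t))=x_i(t+\ell)$ for all $t$. An element fixed by $\varphi$ is a {\em first integral}. As in \cite{ARS}, we call the frise {\em rational} if, for some period $\ell$, each sequence $(x_i(t+n\ell))_{n\in\Z}$ satisfies a linear recurrence whose coefficients lie in $K(x)$ and do not depend on $n$. We call the system {\em monic} if the coefficients of each $P_t$ at the vertices of its Newton polytope are roots of unity. Nothing is required of the other coefficients.

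\begin{theorem}
(a) The Laurent frise of a monic system is rational if and only if it has linear growth.

\n (b) Let $K=\mathbf Q$. A Laurent frise whose terms lie in $\Z[x^{\pm1}]$ is rational if and only if it has linear growth and, for some $C$, the coefficients of the $x_i(t)$ are at most $C^{|t|+1}$ in absolute value.

\n In both cases, a rational frise has, for every period, linear recurrences whose coefficients are first integrals.
\end{theorem}

\begin{corollary}
A Laurent frise over $\mathbf Q$ whose terms lie in $\mathbf N[x^{\pm1}]$ is rational if and only if, for all positive real initial values, its terms grow at most exponentially with $|t|$.
\end{corollary}

Theorem 2 and its corollary will be proved in Section 7. They rest, as does Theorem 1, on the next result, which says that the picture of Section 2 is the general one. Exponents of monomials are row vectors, and we regard them also as linear forms on column vectors. The rows of a matrix $E$ are denoted by $E_i$.

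\begin{theorem}
For each Laurent frise of linear growth, there are a period $\ell$, a matrix $E\in GL_d(\Z)$ with $(E-I)^2=0$, and a vector $v\in\Z^d$, such that
\begin{equation}\label{normal}
x_i(\ell)=\chi_i\,x^{E_i}\Big(1+\sum_{\nu}c_{i,\nu}\,x^\nu\Big)\qquad(i=1,\dots,d).
\end{equation}
Here $\chi_i\in K^*$, the sum is finite, and each exponent $\nu$ occurring in it satisfies
$$
\nu v<0\qquad\mbox{and}\qquad\nu(E-I)v<0 .
$$
The same holds for the period $p\ell$ and the matrix $E^p$, for any $p\geq1$.
\end{theorem}

Theorem 3 will be proved in Section 5.

\section{Properties of tropical systems}

\subsection{Degrees}

A {\em tropical system} is a periodic sequence $(j_t,N_t)_{t\in\Z}$, where $N_t$ is a nonempty finite set of integral linear forms on $\R^d$ which do not involve the coordinate $j_t$. Let $f_t$ be the involution of $\R^d$ which replaces $v_{j_t}$ by
$$
\max_{m\in N_t}mv-v_{j_t}
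$$
and keeps the other coordinates. Put $F_{t,s}=f_{t-1}\circ\dots\circ f_s$ for $t\geq s$, and $F_{s,t}=F_{t,s}^{-1}$. We write $v(t)=F_{t,0}(v)$. The $F_{t,s}$ are positively homogeneous, piecewise linear homeomorphisms. Their linear pieces are integer matrices of determinant $(-1)^{t-s}$.

We say that the system is {\em controlled} if, for some $C$ and all $s,t$, the map $F_{t,s}$ has convex coordinates and is Lipschitz with constant $C(1+|t-s|)$. To an exchange system we associate the tropical system in which $N_t$ is the set of exponents of $P_t$.

For a nonzero Laurent polynomial $y$ in $x$ and for $v\in\R^d$, let $\deg_vy$ be the maximum of $mv$ over the exponents $m$ of $y$. This function turns products into sums, so it extends to $K(x)^*$.

\begin{lemma}\label{degrees}
If $y\ne0$ is a Laurent polynomial in the cluster $x(t)$, then $\deg_vy$ is the maximum of $m\,v(t)$ over its exponents $m$ in this cluster. The tropical system of a Laurent frise of linear growth is controlled.
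\end{lemma}

\n\textit{Proof.}
Define a degree on $K(x)^*$ from the cluster $x(t)$ and the weights $v(t)$. We must show that it does not depend on $t$. Let $j=j_t$ and $y=\sum_ay_ax_j(t)^a$, where the $y_a$ are rational functions of the other variables of the cluster. Then $y=\sum_ay_aP_t^ax_j(t+1)^{-a}$. For both clusters, the degree of $y$ is the maximum of $\deg y_a+av_j(t)$, because $\deg P_t-v_j(t+1)=v_j(t)$. This proves the first assertion.

In particular $v_i(t)=\deg_vx_i(t)$. For a Laurent frise, this is a maximum of linear forms in $v(s)$, for any $s$. Hence $F_{t,s}$ has convex coordinates. For $s=0$, linear growth bounds these forms by $O(1+|t|)$. The Lipschitz bound for $0\leq s<\ell$, where $\ell$ is a period, follows from $F_{t,s}=F_{t,0}\circ F_{0,s}$. It then follows for all $s$ by periodicity.
\fin

\subsection{Localization}

Let $\Psi$ be a continuous, positively homogeneous, piecewise linear map, and let $b\in\R^d$. Its {\em derivative} at $b$ is the map
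$$
\Psi^b(u)=\Psi(Rb+u)-R\Psi(b),
$$
where $R$ is large enough. The chain rule holds for these derivatives. The linear pieces of $\Psi^b$ are among those of $\Psi$. If $\Psi$ has convex coordinates, so has $\Psi^b$, and any Lipschitz constant for $\Psi$ is one for $\Psi^b$.

Given a tropical system, let $N_t^b$ be the set of forms of $N_t$ which are maximal at $b(t)$. If this sequence of sets is periodic, we call $(j_t,N_t^b)$ the {\em localization} of the system at $b$. Its maps are the derivatives of the $F_{t,s}$ at $b(s)$. Thus a localization of a controlled system is controlled.

Let $V$ be the set of $v\in\R^d$ such that, for each $t$, all forms of $N_t$ take the same value at $v(t)$. It is a linear subspace defined by rational equations, and
\begin{equation}\label{additive}
(u+v)(t)=u(t)+v(t)\qquad(u\in\R^d,\ v\in V).
\end{equation}
For a period $\ell$, put $F=F_{\ell,0}$, so that $F^n=F_{n\ell,0}$. The map $F$ induces a linear automorphism of $V$. Its periodic points in $V$ form a rational subspace $W$. We replace $\ell$ by a multiple so that $F$ is the identity on $W$. Then $F(u+w)=F(u)+w$ for $w\in W$, and $F$ induces a homeomorphism $\bar F$ of $\R^d/W$.

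We say that $b$ is {\em periodic modulo $W$} if $F^p(b)-b\in W$ for some $p\geq1$. In this case the sets $N_t^b$ are periodic, by Eq.~(\ref{additive}), so that the localization at $b$ exists. Its own space $V$ contains both $b$ and the space $V$ of the original system.

\subsection{Periodic points}

In this subsection the system is controlled. We call {\em invariant cone} a closed cone $Z\supset W$ such that $F(Z)=Z$ and such that $Z(t)=F_{t,0}(Z)$ is convex for all $t$. The {\em orbit} of $v$ is the set of all $F^n(v)$, $n\in\Z$.

\begin{lemma}\label{smaller}
Let $H$ be an invariant cone which is a linear subspace. Suppose that some orbit in $H$ is unbounded modulo $W$. Then there is an invariant cone $Z$ with $W\subsetneq Z\subsetneq H$, in which each point that is periodic modulo $W$ is periodic.
\end{lemma}

\n\textit{Proof.}
Step 1. Let $h_N(v)$ be the maximum of $0$ and of the coordinates of the $F^n(v)$, $|n|\leq N$. For $0<r<1$ put
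$$
g_r=\sum_{N\geq0}r^Nh_N,
$$
and let $M_r$ be the maximum of $g_r$ on the unit ball of $H$. These functions are nonnegative and positively homogeneous, and they are convex as functions of $v(t)$, for each $t$. Since $h_N\circ F^{\pm1}\leq h_{N+1}$, we have $g_r\circ F^{\pm1}\leq g_r/r$. The Lipschitz bound gives $M_r=O((1-r)^{-2})$.

By convexity, $-F^n(v)\leq F^n(-v)$ coordinatewise. Hence, if the $h_N$ were uniformly bounded on the unit ball of $H$, all orbits in $H$ would be bounded. So they are not. Since $(1-r)g_r\geq r^Nh_N$ for each $N$, it follows that $(1-r)M_r\to\infty$ when $r\to1$.

\n Step 2. The functions $g_r/M_r$ are 1-Lipschitz on $H$. Let $G$ be a limit, uniform on compact sets, along some sequence $r\to1$. Then $G$ is nonnegative, positively homogeneous, convex on each $H(t)$, and not identically zero. Moreover $G\circ F^{\pm1}\leq G$, so that $G\circ F=G$. For $w\in W$ we have $g_r(w)=h_0(w)/(1-r)$, hence $G(w)=0$. By convexity, $G$ is then invariant under translation by $W$.

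The zero set $Z$ of $G$ is therefore an invariant cone, and $Z\neq H$. If $Z$ were equal to $W$, then $G$ would be at least a positive multiple of the distance to $W$. Since $G\circ F=G$, all orbits in $H$ would be bounded modulo $W$. Thus $Z\neq W$.

\n Step 3. Let $b\in H$ and $F^p(b)=b+w$, with $w\in W$ and $w\neq0$. Then $F^{pn}(b)=b+nw$ for all $n\in\Z$, so that $h_N(b)\geq cN-c'$ with $c>0$. Hence $(1-r)^2g_r(b)$ stays away from 0 when $r\to1$. By the upper bound on $M_r$, we obtain $G(b)>0$, that is, $b\notin Z$.
\fin

\begin{lemma}\label{periodic}
Each invariant cone $Z\neq W$ contains a point $b\notin W$ which is periodic modulo $W$.
\end{lemma}

\n\textit{Proof.}
Step 1. Suppose that $Z$ is not a linear subspace. Then $Z/W$ is a closed convex cone which is not a subspace, so its set of rays is homeomorphic to a closed ball. By Brouwer's theorem, $\bar F(\bar b)=\mu\bar b$ for some nonzero $\bar b\in Z/W$ and some $\mu>0$. Since $\mu^n=O(|n|)$ for $n\to\pm\infty$, we have $\mu=1$.

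\n Step 2. Suppose now that $Z$ is a subspace. By Lemma \ref{smaller}, Step 1 and induction on the dimension, we may assume that all orbits in $Z$ are bounded modulo $W$. Since $W$ is rational, the image of $\Z^d$ in $\R^d/W$ is discrete, and $\bar F$ permutes it. So each integer point of $Z$ is periodic modulo $W$. We may thus assume that all integer points of $Z$ lie in $W$.

\n Step 3. We claim that $\bar F$ is then linear on $Z/W$. Each $Z(t)$ is a closed convex cone homeomorphic to a vector space. By invariance of domain, it has no relative boundary, so it is a subspace. For $u,u'\in Z(t)$, the vector
$$
f_t(u)+f_t(u')-f_t(u+u')
$$
lies therefore in $Z(t+1)$. It is a multiple of the basis vector $e_{j_t}$. If it is nonzero, then $e_{j_t}$ is an integer point of $Z(t+1)$. As $F_{t+1,0}$ permutes $\Z^d$, Step 2 gives $e_{j_t}\in W(t+1)$. In either case the vector lies in $W(t+1)$. Thus $f_t$ induces an additive, positively homogeneous map from $Z(t)/W(t)$ to $Z(t+1)/W(t+1)$. This proves the claim.

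\n Step 4. Choose a point of $Z\setminus W$, and let $\Gamma$ be the subgroup of $\R$ generated by its coordinates. Let $\Lambda$ be the image of $Z\cap\Gamma^d$ in $Z/W$. It is a nonzero free abelian group of finite rank, and $\bar F$ is an automorphism of it. For $u\in Z\cap\Gamma^d$, the vector $F^n(u)$ is the product of $u$ by an integer matrix of norm $O(|n|)$. Hence its coordinates in a $\Z$-basis of $\Gamma^d$ are $O(|n|)$. So the powers of the matrix of $\bar F$ on $\Lambda$ are $O(|n|)$. Its eigenvalues have modulus 1, and by Kronecker's theorem they are roots of unity. Hence some power of $\bar F$ fixes a nonzero element of $\Lambda$.
\fin

\begin{lemma}\label{linear}
After at most $d$ localizations, a controlled system becomes one in which each $N_t$ has a single element.
\end{lemma}

\n\textit{Proof.}
If $V=\R^d$, each $N_t$ has a single element. Otherwise it is enough to find $b\notin V$ which is periodic modulo $W$, since localizing at $b$ increases the dimension of $V$.

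If all orbits are bounded modulo $W$, any integer point outside $V$ will do. If not, let $Z$ be the cone given by Lemma \ref{smaller} for $H=\R^d$. By Lemma \ref{periodic}, it contains a point $b\notin W$ which is periodic modulo $W$, and hence periodic. The periodic points of $V$ lie in $W$, so $b\notin V$.
\fin

\section{Proof of Theorem 3}

We consider the tropical system of the frise, which is controlled by Lemma \ref{degrees}. Inequalities between vectors are meant coordinatewise.

\medskip
\n Step 1. We first find orbits containing three points in arithmetic progression. Apply Lemma \ref{linear}, and let $(j_t,\{m_t\})$ be the system obtained. Let $\ell$ be a common period of this system and of the exchange system. For the new system, the map from time $0$ to time $\ell$ is an integer matrix $E_*$ whose powers are $O(|n|)$. Its eigenvalues are roots of unity, and its Jordan blocks have size at most 2. After replacing $\ell$ by a multiple, we have $(E_*-I)^2=0$.

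For a given system, consider the points $u$ such that $m_t$ is the only form of $N_t$ which is maximal at $u(t)$, for $-\ell\leq t<\ell$. If $u$ is such a point for the localization at $b$, then $Rb+u$ is such a point for the system itself, for large $R$. Going back through the localizations, we see that such points exist for the original system. They form an open cone, on which $F=E_*$ and $F^{-1}=E_*^{-1}$. Since $E_*+E_*^{-1}=2I$, there is a nonempty open convex cone $U_0$ on which
$$
F(v)+F^{-1}(v)=2v .
$$

\n Step 2. We apply the convex map $F^n$ to this midpoint relation. This gives
$$
2F^n(v)\leq F^{n+1}(v)+F^{n-1}(v)\qquad(v\in U_0,\ n\in\Z).
$$
So the increments $F^{n+1}(v)-F^n(v)$ are nondecreasing in $n$. They are bounded, because $F^n(v)=O(n)$. Let $\beta(v)$ be their limit. It is also the limit of $F^n(v)/n$, so $\beta$ is Lipschitz, positively homogeneous, and has convex coordinates. At integer points the increments are integers, so $\beta$ has integer values there.

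It follows that $\beta$ is piecewise linear, as in Thurston's theorem on integral norms \cite{Th}. Indeed, let $u$ be a point where $\beta$ is differentiable, and choose integer points $v_k$ with $v_k/k\to u$. The subgradients of a convex function converge to its gradient at a point of differentiability. Hence the integer vectors $\beta(v_k+e_j)-\beta(v_k)$ converge to the $j$-th partial derivative of $\beta$ at $u$. So the differential at $u$ is an integer matrix $D$, and $\beta(u)=Du$ by homogeneity. These matrices are bounded, hence finite in number, and such points $u$ are dense. So finitely many closed sets $\{\beta=D\}$ cover $U_0$. One of them contains a nonempty open convex cone $U_1$.

\n Step 3. On $U_1$, the maps $\gamma_n=F^n-nD$ have convex coordinates, and they are nonincreasing in $n$. At an integer point of $U_1$ the increments of Step 2 are ultimately constant, so $\gamma_n$ is ultimately constant there. Take a closed ball in $U_1$ centered at such a point. For $n\geq0$, the $\gamma_n$ are uniformly bounded above on the ball, and bounded below at its center. By convexity they are uniformly Lipschitz on a smaller ball.

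On this smaller ball, each coordinate of $\gamma_n$ is thus a maximum of integral linear forms with uniformly bounded coefficients. There are only finitely many such functions. Since the sequence $\gamma_n$ is monotone, it is ultimately constant. Shrinking again, and using homogeneity, we obtain a nonempty open cone $U_2$ and an integer matrix $B$ such that
$$
F^n(v)=(B+nD)v\qquad(v\in U_2,\ n\geq n_0).
$$
The matrices $B+nD$ are linear pieces of $F^n$, so they lie in $GL_d(\Z)$.

\n Step 4. The $i$-th coordinate of $F$ is the maximum of the exponents of $x_i(\ell)$. So $\R^d$ is the union of finitely many rational convex polyhedral cones, on each of which $F$ is a matrix whose $i$-th row is one of these exponents. Take $v\in U_2$ with rationally independent coordinates. Each point $(B+nD)v$ has the same property, so it is interior to one of these cones. These points lie on a line, hence the cone is the same for all $n\geq n_1$, for some $n_1\geq n_0$. Let $E$ be its matrix. Comparing the differentials of $F^{n+1}$ and $F\circ F^n$ at $v$, we find
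$$
(E-I)(B+nD)=D\qquad(n\geq n_1).
$$
Therefore $(E-I)D=0$ and $(E-I)^2=0$. The union $U$ of the $F^n(U_2)$, $n\geq n_1$, is a nonempty open cone on which $F=E$, and $EU\subset U$.

We may now write $x_i(\ell)$ in the form (\ref{normal}), with nonzero exponents $\nu$. Each $\nu$ is nonpositive on $U$, hence negative on $U$, since $U$ is open. For $v\in U$ the points $E^nv=v+n(E-I)v$, $n\geq0$, lie in $U$, so $\nu(E-I)v\leq0$. Thus either $\nu(E-I)$ is negative on all of $U$, or $\nu E=\nu$. In the second case we call $\nu$ {\em neutral}.

\n Step 5. We show that there is no neutral exponent. Suppose the contrary. Take $v\in U$ and $b=(E-I)v$. Then $b$ is the limit of $E^nv/n$, so $F(b)=Eb=b$. The exponents which vanish at $b$ are the neutral ones. Hence the $i$-th coordinate of $F^b(u)$ is $E_iu$ plus the maximum of $0$ and of the $\nu u$, where $\nu$ runs over the neutral exponents of $x_i(\ell)$.

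Consider the polyhedral cone where all neutral exponents are nonpositive. It contains $U$ and it is not the whole space. Let $u_0$ be a point in the relative interior of one of its facets. The neutral exponents which vanish at $u_0$ are positive multiples of one of them, say $\nu_0$. All neutral exponents take the same value at $E^nu_0$ as at $u_0$. So the orbit of $u_0$ under $F^b$ is $(E^nu_0)_{n\in\Z}$, and at each point of this orbit $F^b$ has the same derivative
$$
\Phi(u)=Eu+\max(0,\nu_0u)\,a,\qquad a\geq0,\quad a\neq0 .
$$
By the chain rule, $\Phi^n$ is a derivative of a derivative of $F^n$, for each $n\in\Z$. So $\Phi^n$ has convex coordinates and Lipschitz constant $O(|n|)$.

The two linear pieces of $\Phi$ are linear pieces of $F$, so they have the same determinant. Now $\det(E+a\nu_0)=(1+\nu_0a)\det E$, because $\nu_0E^{-1}=\nu_0$. Hence $\nu_0a=0$, and $\Phi$ preserves the form $\nu_0$. By induction,
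$$
\Phi^n(u)=E^nu+\max(0,\nu_0u)\left(na+\binom n2(E-I)a\right)\qquad(n\in\Z).
$$
The Lipschitz bound forces $(E-I)a=0$. Then $\Phi^{-1}(u)=E^{-1}u-\max(0,\nu_0u)\,a$. Since $a\geq0$ and $a\neq0$, some coordinate of this map is not convex. This is a contradiction.

Any integer point $v$ of $U$ now satisfies the inequalities of the theorem. For the period $p\ell$, we have $F^p=E^p$ on $U$ and $E^pU\subset U$, so the last paragraph of Step 4 and Step 5 apply again.
\fin

\section{Proof of Theorem 1}

We use the following case of the theorem of Skolem, Mahler and Lech, see \cite{EPSW}. Let $q_1,\dots,q_k$ be distinct elements of a torsion-free multiplicative subgroup of a field of characteristic 0. Then a nontrivial linear combination of $q_1^n,\dots,q_k^n$ vanishes for only finitely many $n\in\Z$.

We also need a form of Casorati's classical lemma.

\begin{lemma}\label{casorati}
Let $y_1,\dots,y_N\in K(x)$ and $\theta_1,\dots,\theta_N\in K^*$, and put $\psi_m(n)=\theta_m^n\varphi^n(y_m)$. Suppose that the determinant of the $\psi_m(n)$, $1\leq m\leq N$, $0\leq n<N$, is zero. Then there are $c_m\in K(x)$, not all zero, such that $\sum_mc_m\psi_m(n)=0$ for all $n\in\Z$. If all $\theta_m$ are equal to 1, the $c_m$ may be chosen among the first integrals.
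\end{lemma}

\n\textit{Proof.}
Decreasing $N$, we may assume that the corresponding determinant of size $N-1$ is nonzero. Then $\psi_N(n)=\sum_{m<N}c_m\psi_m(n)$ for $0\leq n<N$. Since $\varphi(\psi_m(n))=\theta_m^{-1}\psi_m(n+1)$, applying $\varphi$ gives the same relation for $1\leq n\leq N$, with $c_m$ replaced by $\varphi(c_m)\theta_N/\theta_m$. The minor with $m<N$ and $1\leq n<N$ is nonzero, since it is a nonzero multiple of the image under $\varphi$ of the determinant of size $N-1$. Hence $\varphi(c_m)\theta_N/\theta_m=c_m$. So $\varphi^{\pm1}$ transforms the relation at $n$ into the relation at $n\pm1$.
\fin

\n\textbf{Proof that (ii) implies (i).}
We may assume that the $c_{q,j}$ are polynomials, and that the coefficients of $y(n)$ and of $y(n+J)$ in Eq.~(\ref{rec}) are nontrivial combinations. These two coefficients are then nonzero for large $|n|$. All coefficients of the relation have their exponents in a fixed finite set. Hence, for each $v$ and for large $n$,
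$$
\deg_vy(n+J)\leq C+\max_{0\leq j<J}\deg_vy(n+j).
$$
A similar inequality holds in the other direction. Taking $v=\pm e_i$ gives linear growth.

\medskip
\n\textbf{Proof that (i) implies (ii).}

\n Step 1. Take $\ell$, $E$, $v$ and $\chi=(\chi_1,\dots,\chi_d)$ as in Theorem 3. For $m\in\Z^d$ put $q_m=\chi^{m(E-I)}$. These elements form a finitely generated group $Q$. By comparing the terms of highest degree for $\deg_v$, one sees that replacing $\ell$ by $p\ell$ replaces
\begin{equation}\label{multiple}
\chi^m\ \mbox{ by }\ \chi^{m(I+E+\dots+E^{p-1})}=\chi^{pm}q_m^{\,p(p-1)/2},\qquad q_m\ \mbox{ by }\ q_m^{\,p^2}.
\end{equation}
So we may assume that $Q$ is torsion-free.

Let $\xi=(\xi_1,\dots,\xi_d)$ and $\tau$ be new variables. Put $L=K(\xi)((\tau))$ and $\mathcal O=K(\xi)[[\tau]]$, and let $\ord$ be the order in $\tau$. We embed $K(x)$ in $L$ by $x_i=\xi_i\tau^{-v_i}$. For $n\geq0$ put $X(n)=x(n\ell)$. By Eq.~(\ref{normal}),
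$$
X_i(n+1)=\chi_iX(n)^{E_i}\Big(1+\sum_\nu c_{i,\nu}X(n)^\nu\Big).
$$
By induction on $n$, we have $\ord X(n)^m=-mE^nv$ for all $m$. In particular
$$
\ord X(n)^\nu=-\nu v-n\,\nu(E-I)v\geq n+1 .
$$

\n Step 2. We compare $X(n)$ with a solution of the monomial recursion. Define the column vectors $\eta(n)$ and $u(n)$ by
\begin{equation}\label{u}
\eta_i(n)=\log\Big(1+\sum_\nu c_{i,\nu}X(n)^\nu\Big),\qquad u(n)=-\sum_{j\geq n}E^{n-j-1}\eta(j).
\end{equation}
The series converge, and both vectors have entries in $\tau^{n+1}\mathcal O$. We have $u(n+1)=Eu(n)+\eta(n)$. Therefore $Y_i(n)=X_i(n)\exp(-u_i(n))$ satisfies $Y_i(n+1)=\chi_iY(n)^{E_i}$. Since $m(E-I)$ is fixed by $E$, it follows that
\begin{equation}\label{Y}
Y(n+1)^m=\chi^m\,Y(0)^{m(E-I)}\,q_m^{\,n}\,Y(n)^m,\qquad X(n)^m=Y(n)^m\exp(m\,u(n)).
\end{equation}

\n Step 3. Consider the ring of sequences $(a(n))_{n\geq0}$ in $L$, two sequences being identified when they agree for large $n$. By the theorem of Skolem, Mahler and Lech, each nontrivial $L$-linear combination of the sequences $(q^n)$, $q\in Q$, is invertible in this ring. So the quotients of these combinations form a subfield $\mathcal K$, stable under the shift. We call a sequence {\em holonomic} if it lies in a finite-dimensional $\mathcal K$-subspace which is stable under the shift.

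Holonomic sequences form a ring. The sequences $Y(n)^m$ are holonomic, by Eq.~(\ref{Y}). Moreover, if the entries of $a(n+1)-Ea(n)$ are holonomic, then so are those of the vector $a(n)$: it suffices to adjoin the latter to a stable subspace containing the former.

\n Step 4. For $R\geq1$, let $\mathcal H_R$ be the set of sequences in $\mathcal O$ whose $n$-th term is congruent modulo $\tau^{Rn}$, for all $n$, to that of a holonomic sequence. It is a $K$-algebra. We claim that the $u_i$ belong to $\mathcal H_R$ for every $R$.

This is clear for $R=1$. Suppose that it holds for $R$. Modulo $\tau^{Rn}$, the series $\exp(m\,u(n))$ is congruent to the sum of its first $R$ terms. So it defines an element of $\mathcal H_R$. The sequence $Y(n)^\nu$ is holonomic and divisible by $\tau^{n+1}$. Hence $X(n)^\nu$ defines an element of $\mathcal H_{R+1}$, by Eq.~(\ref{Y}). Truncating the logarithm in the same way, we find that the $\eta_i$ lie in $\mathcal H_{R+1}$.

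Write $\eta=\eta'+\eta''$, where $\eta'$ is holonomic and $\eta''(n)$ is divisible by $\tau^{(R+1)n}$. The second formula of Eq.~(\ref{u}) splits $u$ accordingly as $u'+u''$. Then $u''(n)$ is divisible by $\tau^{(R+1)n}$. Also $u'(n+1)-Eu'(n)=\eta'(n)$, so $u'$ is holonomic. This proves the claim.

\n Step 5. Let $y$ be a term of the frise and $y(n)=\varphi^n(y)$. Since $y$ is a Laurent polynomial, $y(n)$ is a fixed linear combination of finitely many monomials $X(n)^m$. By linear growth, there is a positive integer $c$ such that $y(n)$ is a Laurent polynomial in $\tau$ with exponents between $-c(n+1)$ and $c(n+1)$. We take $c$ so large that these monomials also have order at least $-c(n+1)$.

Put $R=10c$. By Eq.~(\ref{Y}), and Step 4 applied with $R+c$, we may write
\begin{equation}\label{split}
y(n)=y'(n)+y''(n),\qquad y'\ \mbox{holonomic},\qquad\ord y''(n)\geq Rn-c .
\end{equation}
Then $\ord y'(n)\geq-c(n+1)$.

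Let $q_1,\dots,q_k$ be a basis of $Q$, with possibly $k=0$, and write $q^a=q_1^{a_1}\cdots q_k^{a_k}$. Let $A$ be a large integer and $N=A^{k+1}$. Consider the $N\times N$ matrix $M$ with entries
$$
(q^{a})^n\,y(n+j).
$$
Its rows are indexed by $0\leq n<N$, and its columns by $(a,j)\in\{0,\dots,A-1\}^{k+1}$. Write $M=M'+M''$ according to Eq.~(\ref{split}).

\n Step 6. We bound the rank $\rho$ of $M'$. Consider the ring of polynomials over $L$ in $z_1,\dots,z_k,S$, where the $z_i$ commute and $Sz_i=q_iz_iS$. It has no zero divisors. It acts on sequences, $S$ being the shift and $z_i$ the multiplication by $q_i^n$. Since $y'$ is holonomic, there is a nonzero element $T$ of this ring such that $(Ty')(n)=0$ for $n\geq n_0$. Let $A_0$ bound its degree in each variable.

The operators $z^aS^jT$, with all exponents $a_i,j$ less than $A-A_0$, are linearly independent. Each of them gives a linear relation among the columns of $M'$, valid on the rows $n\geq n_0$. Hence
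$$
\rho\leq n_0+A^{k+1}-(A-A_0)^{k+1},
$$
so that $\rho/N\to0$ when $A\to\infty$.

\n Step 7. Expand $\det(M'+M'')$ by multilinearity in the rows. A nonzero term contains at most $\rho$ rows of $M'$, hence at least $N-\rho$ rows of $M''$. Since $n+j+1\leq2N$, each row of $M'$ has order at least $-2cN$. The row of index $n$ of $M''$ has order at least $Rn-2cN$. Therefore
$$
\ord\det M\geq R\,\frac{(N-\rho)(N-\rho-1)}2-2cN^2=(3c+o(1))N^2 .
$$
On the other hand, $\det M$ is a Laurent polynomial in $\tau$ whose exponents are at most $2cN^2$. So $\det M=0$ for large $A$. Lemma \ref{casorati}, applied to the elements $\varphi^j(y)$ and the constants $q^a$, gives a relation of the form (\ref{rec}).
\fin

\section{Proof of Theorem 2}

\n Step 1. A rational frise has linear growth, by Theorem 1 with $Q=\{1\}$. Conversely, suppose that a Laurent frise has linear growth and that the elements $q_m$ of Section 6 are roots of unity. The torsion-free group $Q$ used there is then trivial. So Step 7 gives, for each term $y$, a nonzero polynomial $\Pi$, with coefficients fixed by $\varphi$, such that $\Pi(\varphi)y=0$. Thus the frise is rational.

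Let $\varphi_0$ be the automorphism associated to some given period. We may assume that $\varphi=\varphi_0^p$. Replace $\Pi$ by the product of its $p$ conjugates under the powers of $\varphi_0$. Its coefficients are now fixed by $\varphi_0$, and it still annihilates $y$. Applying $\varphi_0^n$ gives a linear recurrence for the given period, whose coefficients are first integrals.

\n Step 2. Suppose that the system is monic. Take a vector in the cone $U$ of Section 5 with rationally independent coordinates. Each nonzero Laurent polynomial has, for this vector, a single monomial of highest degree, and the leading coefficient is multiplicative. At each time $t$ the weights remain rationally independent. So the leading term of $P_t(x(t))$ comes from one vertex of the Newton polytope of $P_t$. By Eq.~(\ref{exchange}) and induction, the leading coefficients of all terms are roots of unity. In particular so are the $\chi_i$, and the $q_m$. This proves (a).

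\n Step 3. Suppose that the terms lie in $\Z[x^{\pm1}]$, have linear growth, and have coefficients of at most exponential size. By Eq.~(\ref{multiple}), the rational number $\chi_i^nq_{e_i}^{\,n(n-1)/2}$ is a coefficient of $x_i(n\ell)$, for all $n\geq1$. Since it is an integer for all $n$, so is $q_{e_i}$. Since it grows at most exponentially, $q_{e_i}=\pm1$. Hence Step 1 applies.

Conversely, suppose that $c_Jy(n+J)+\dots+c_0y(n)=0$, with $c_j\in\Z[x]$ and $c_0c_J\neq0$. Then $c_J^{\,n}y(n)$ satisfies a monic recurrence with polynomial coefficients. So it is bounded by $C^{n+1}$ on the torus $|x_1|=\dots=|x_d|=1$, for $n\geq0$. The Mahler measure is multiplicative, it is at most the maximum on this torus, and it is at least 1 for $c_J$. Hence the measure of $y(n)$ is at most $C^{n+1}$. Now the coefficients of a polynomial with partial degrees $\delta_1,\dots,\delta_d$ are at most $2^{\delta_1+\dots+\delta_d}$ times its measure \cite{Ma}. As the degrees grow linearly, the coefficients of $y(n)$ grow at most exponentially. For $n<0$ one uses $c_0$ in place of $c_J$. This proves (b).
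\fin

\n\textbf{Proof of Corollary 1.}
If the frise is rational, the bounds of Theorem 2(b) on degrees and coefficients imply that each positive solution grows at most exponentially. Conversely, the initial values $(1,\dots,1)$ bound the coefficients. Replacing one of these values by $2$ or by $1/2$ bounds the positive or the negative exponents of the corresponding variable. So Theorem 2(b) applies.
\fin

\section{Closed formulas and first integrals}

In the first example of Section 2, the terms are Laurent polynomials in $\lambda^n$, where $\lambda+\lambda^{-1}=H$. Our proof gives a similar description in general.

\begin{theorem}
Consider a Laurent frise of linear growth, associated to a monic system. There are a period $\ell$, an integer $r\leq d/2$, and elements $\lambda_1,\dots,\lambda_r$ of an extension $L$ of $K(x)$, such that each sequence $(x_i(t+n\ell))_{n\geq0}$ is a Laurent polynomial over $L$ in $\lambda_1^n,\dots,\lambda_r^n$. Moreover, there are at least $d-r$ algebraically independent first integrals.
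\end{theorem}

\n\textit{Proof.}
Step 1. We keep the notation of Section 6. The $\chi_i$ are roots of unity, so by Eq.~(\ref{multiple}) we may assume that they are equal to 1. Then $Y(n)^m=Y(0)^m\lambda^n$, where $\lambda=Y(0)^{m(E-I)}$. These elements $\lambda$ form a group $\Lambda$, generated by $r$ elements, where $r$ is the rank of $E-I$. Since $(E-I)^2=0$, we have $r\leq d/2$.

Let $\mathcal G$ be the span over $L$ of the sequences $(\lambda^n)$, $\lambda\in\Lambda$. Let $\mathcal G^+$ be the span of those with $\ord\lambda>0$. It is closed under products, and it contains the sequences $Y(n)^\nu$. The second formula of Eq.~(\ref{u}) transforms a vector $a\lambda^n$, with $\ord\lambda>0$, into
$$
-\Big(\sum_{j\geq0}\lambda^jE^{-j-1}\Big)a\,\lambda^n .
$$
Hence the induction of Section 6, Step 4, produces vectors $\eta'$ and $u'$ with entries in $\mathcal G^+$. So, for every $R$, we have a decomposition (\ref{split}) with $y'\in\mathcal G$.

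\n Step 2. By Theorem 2, $y(n)$ is an exponential polynomial $\sum_\mu p_\mu(n)\mu^n$ over a finite extension of $L$, to which we extend the order. Choose $R$ larger than all $\ord\mu$. The sequence $y''=y-y'$ is an exponential polynomial too. If $\mu'$ is one of its bases, then some linear combination of shifts of $y''$ is equal to $({\mu'}^n)$. Since $\ord y''(n)\geq Rn-c$, this gives $\ord\mu'\geq R$. So $y$ is the part of $y'$ whose bases have order less than $R$. Hence $y\in\mathcal G$, which is the first assertion.

\n Step 3. It follows that any $r+1$ of the sequences $X_i(n)$ are algebraically dependent over $L$. That is, there are distinct monomials $x^m$ in these $r+1$ variables such that the sequences $\varphi^n(x^m)$ are linearly dependent. Their determinant vanishes, so Lemma \ref{casorati} gives a linear relation among the $x^m$ whose coefficients are first integrals. Thus $K(x)$ has transcendence degree at most $r$ over the field of first integrals.
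\fin

Conversely, a single first integral may be enough to establish linear growth, and hence all of the conclusions above.

\begin{corollary}
Suppose that the recursion (\ref{scalar}) defines a Laurent frise. Let $H$ be a Laurent polynomial such that $H(x_n,\dots,x_{n+d-1})$ does not depend on $n$. Suppose that, for some $p\geq1$, it contains a monomial $x_{i+p}/x_i$ and a monomial $x_j/x_{j+p}$. Then the frise has linear growth. If the system is monic, the sequence $(x_n)$ satisfies a linear recurrence with constant coefficients.
\end{corollary}

\n\textit{Proof.}
Fix $v\in\R^d$ and put $v_n=\deg_vx_n$. We compute $\deg_vH$ in each cluster, by Lemma \ref{degrees}. The two monomials give $|v_{n+p}-v_n|\leq\deg_vH$ for all $n$. Taking $v=\pm e_1,\dots,\pm e_d$ gives linear growth. In the monic case, Theorem 2(a) shows that $(x_n)$ is obtained by interlacing finitely many linear recurrent sequences. So it is itself linear recurrent.
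\fin

\end{document}
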